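# Hidden ambiguities beyond one loop in the Linear Sigma Model with fermions

Claude

*Autonomous unpublished manuscript*

**Abstract**

At one quark loop, the finite ambiguities of the $U_L(N)\times U_R(N)$ Linear Sigma Model (LSM) are surface terms which renormalization absorbs or chiral symmetry sets to zero. Vanishing surface terms have since been held to guarantee the Ward identities of Implicit Regularization at any order. We show that they do not. From two loops on there are surface terms of a second kind, associated with linear changes of the loop momenta, and the standard order of integration gives them nonzero values. The vector Ward identity of the LSM is then violated at every loop order $L\ge2$, by a term which we obtain in closed form at leading order in $N_c$. No values of the usual surface terms remove the violation. We derive the general expression for both kinds of surface terms. We also give a condition under which the chiral Ward identities hold to all orders with the remaining ambiguities absorbed by renormalization, and a finite term which corrects the standard rules.

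## 1. Introduction

The difference between two integrals with the same degree of divergence is finite, but its value depends on the regularization. Jackiw [1] proposed to leave such numbers open until renormalization or symmetry decides their fate. Hiller, Mota, Nemes, Osipov and Sampaio [2] carried out this program in the LSM with quarks, using Implicit Regularization (IR). At one quark loop they identified the ambiguities as surface terms. They found that chiral symmetry forces the one which survives renormalization to vanish.

IR was later extended to any number of loops [3]. Divergent subintegrations are done first, and the divergences are expressed through basic integrals in a single momentum. Ferreira et al. [4] argued, on the basis of QED, that the vanishing of the surface terms of these integrals is necessary and sufficient for abelian gauge invariance at every order. Sufficiency was conjectured for non-abelian symmetries as well, and two-loop $\beta$-functions supported the conjecture [5]. It remains part of the formulation of the method [6].

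The purpose of this paper is to determine what becomes of the conclusion of [2] when meson loops are included. We find that

(a) for $L\geq2$ loops the usual surface terms do not exhaust the ambiguities, and the rules of [3,5] give nonzero values to the missing ones;

(b) as a result these rules violate an abelian vector Ward identity of the LSM at every order $L\ge2$, and no choice of the usual surface terms repairs the two-loop violation;

(c) the conclusion of [2] holds to all orders, for the full non-abelian symmetry, if graphs which differ only by external vector legs are treated by one linear rule.

Statement (b) disproves the conjecture. It also shows that the claim of [4] does not extend to abelian theories with Yukawa couplings.

Failures of Fubini's theorem for regularized integrals are known in analysis [7]. In fixed-dimension methods, the difficulties found so far come from the contraction of Lorentz indices [8,9]; the effect described here is a different one. The mechanism behind (c) is the familiar combination of linearity, shift invariance and numerator–denominator cancellation [8,10]. We also use the standard generating function for bubble chains [11] and infrared rearrangement [12].

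Section 2 recalls the rules and introduces the new surface terms. Section 3 defines the model. The Ward identity is tested in section 4 and restored in section 5. Section 6 contains the conclusions, and the Appendix derives the general expression for the surface terms.

## 2. Divergent integrals, surface terms and the order of integration

We work in Euclidean space and set the renormalization scale $\zeta$ to 1. We write $\int_k=\int d^4k/\pi^2$, and $x$ for the logarithm of the squared integration momentum. For a constant vector $a$, let $\partial_a=a_\mu\partial/\partial k_\mu$ and $F^{(j)}=\partial_a^jF/j!$.

Let $[F]_k$ be the value which constrained IR assigns to $\int_kF$ after minimal subtraction [3,5]. It is linear in $F$ and equals the integral when $F$ is integrable. It vanishes on the surface terms $\partial F/\partial k_\mu$, where $\mu$ is not contracted with $k$. It also vanishes on the basic divergent integrals

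$$
I_{log}^{(l)}=\int_k\frac{\ln^{l-1}(k^2+1)}{(k^2+1)^2}. \tag{1}
$$

The operation is invariant under constant shifts of $k$ and commutes with derivatives in the external momenta. Quadratic divergences will only add a constant to the meson mass.

With several loops, each divergent subintegration is done at fixed values of the other loop momenta and replaced by its value $[\,\cdot\,]$. The last integration runs over a line which lies in no divergent proper subgraph. We call this prescription of [3,5] the *iterated rule*.

We need one formula for the last integration. Put

$$
M_n(k)=\frac{(a\cdot k)^{2n}}{(k^2)^{n+2}},\qquad u_n(\epsilon)=\prod_{j=1}^{n+1}\frac1{1-\epsilon/j}, \tag{2}
$$

and let $\langle M_n\rangle$ be the average over the unit sphere, so that $\langle M_0\rangle=1$ and $\langle M_1\rangle=a^2/4$. Suppose that $F_s$ is analytic near $s=0$, is integrable on $k^2<1$, and equals $\sum_nb_n(s)M_n(k)(k^2)^{-s}$ for $k^2>1$. Then, as a power series in $s$,

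$$
[F_s]_k=\int_kF_s-\frac1s\sum_nb_n(s)\,u_n(-s)\,\langle M_n\rangle , \tag{3}
$$

where the integral is continued from $s>0$.

To prove this, take $G_n=(a\cdot k)^{2n}/(k^2+1)^{n+2+s}$. The function $G_0$ generates the integrands of (1), so $[G_0]_k=0$. The identity

$$
\partial_a\frac{(a\cdot k)^{2n-1}}{(k^2+1)^{n+1+s}}=(2n-1)a^2G_{n-1}-2(n+1+s)G_n
$$

then gives $[G_n]_k=0$ for all $n$. The difference $F_s-\sum b_nG_n$ is integrable near $s=0$, and $\int_kG_n=\langle M_n\rangle u_n(-s)/s$. This proves (3). Other tensors of rank $2n$ follow by polarization in $a$.

The new ambiguity already appears in a simple example. Consider

$$
f=\frac{k^2-q^2}{(k^2+q^2+1)^5}
=-\frac18\left(\frac{\partial}{\partial k_\mu}k_\mu-\frac{\partial}{\partial q_\mu}q_\mu\right)\frac1{(k^2+q^2+1)^4}. \tag{4}
$$

Its integral is a difference of two logarithmically divergent integrals. Since $\int_kf=1/[12(q^2+1)^3]$, both iterated integrals converge, and

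$$
\int_q\int_kf=\frac1{24},\qquad \int_k\int_qf=-\frac1{24}.
$$

Thus (4) is a total derivative to which the iterated rule gives a nonzero, order-dependent value. The usual surface terms play no part in this.

For $L$ loops let $Q=\sum A_{ij}\,k_i\cdot k_j$, with $A$ a positive definite matrix. For a homogeneous polynomial $P$ of degree $2n$ define

$$
J_A[P]=\Gamma(2L+n)\int_{k_1\dots k_L}\frac{P}{(Q+1)^{2L+n}} . \tag{5}
$$

Feynman parameters reduce every logarithmically divergent integral without subdivergences to these. The surface terms of the *first kind* correspond to constant shifts. For $P$ of degree $2n-1$ they are

$$
\int_{k_1\dots k_L}\frac{\partial}{\partial k_{i\mu}}\,\frac{P}{(Q+1)^{2L+n-1}}, \tag{6}
$$

and for $L=1$ they reduce to the logarithmic surface terms of [2]. Those of the *second kind* correspond to shifts by loop momenta:

$$
\Theta_X(A)=\Gamma(2L)\int_{k_1\dots k_L}\sum_{i,j}\frac{\partial}{\partial k_{i\mu}}\,\frac{X_{ij}k_{j\mu}}{(Q+1)^{2L}},\qquad \operatorname{tr}X=0 . \tag{7}
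$$

They exist only for $L\ge2$, and (4) is one of them. The following statement is derived in the Appendix.

**Result 1.** *Consider a linear regularization of (5) which leaves convergent integrals unchanged and commutes with differentiation and convergent integration in $A$. If the terms (6) vanish, all $J_A[P]$ are determined by one function, homogeneous of degree zero,*

$$
w(A)=(\det A)^2J_A[1]-\frac1L\ln\det A . \tag{8}
$$

*The terms (7) vanish if and only if $w$ is constant. In that case the only remaining ambiguity at $L$ loops is a change of $\zeta$. The iterated rule with $k_L$ last gives instead*

$$
w(A)=-\ln (A^{-1})_{LL}-\frac1L\ln\det A , \tag{9}
$$

*which is not constant for any $L\ge2$.*

## 3. The model

Let $\Phi$ be the complex $N\times N$ meson field, with $N\ge3$, coupled to external fields $V^L_\mu$ and $V^R_\mu$. Its Lagrangian is

$$
\mathcal L_\Phi=\operatorname{tr}\nabla_\mu\Phi^\dagger\nabla_\mu\Phi+m^2\operatorname{tr}\Phi^\dagger\Phi+\lambda\operatorname{tr}(\Phi^\dagger\Phi)^2+\lambda'(\operatorname{tr}\Phi^\dagger\Phi)^2 . \tag{10}
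$$

The double-trace term is needed to renormalize meson loops. The linear symmetry-breaking term does not enter one-particle irreducible (1PI) loop graphs and is omitted. We expand about $\Phi=0$ with $m^2>0$.

As in [2], we keep the modulus of the quark determinant. Its square is the determinant of the quarks together with their mirror image. It is therefore generated by two Dirac fields with

$$
\mathcal L_q=\bar q_1(\gamma\cdot\nabla^L+\mu)q_1+\bar q_2(\gamma\cdot\nabla^R-\mu)q_2+g\,\bar q_1\Phi q_2+g\,\bar q_2\Phi^\dagger q_1 , \tag{11}
$$

with weight $N_c/2$ for each closed loop. No $\gamma_5$ appears. The mass $\mu$ is an infrared regulator. It respects the local $U_L(N)\times U_R(N)$ symmetry, and our results will not depend on it.

It is convenient to treat $\mu$ as a fifth component of the momentum and to define

$$
S(k)=\frac{(k,\mu)}{k^2+\mu^2},\qquad K(k)=\frac{(k,\mu)}{(k^2+\mu^2)^2},\qquad \kappa=\frac{N_cg^2}{16\pi^2}. \tag{12}
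$$

The one-loop meson self-energy is

$$
\Pi(r)=-2\kappa\,[S(k)\cdot S(k-r)]_k=\kappa\,r^2B(r)+\text{const}. \tag{13}
$$

Here $B$ is the scalar bubble, and $B\simeq2-x$ at large momentum. Apart from a factor $(-\kappa)^\nu$, a meson line with $\nu$ such insertions is

$$
\Delta_\nu(r)=\frac{(\Pi(r)/\kappa)^\nu}{(r^2+m^2)^{\nu+1}}\simeq\frac{(2-x)^\nu}{r^2}. \tag{14}
$$

The corrections to the last expression are suppressed by $1/r^2$, up to logarithms.

In a constant real background $\Phi=\operatorname{diag}(\sigma_i)$, the denominator of quark $i$ becomes $k^2+\mu^2+g^2\sigma_i^2$. The self-energy of $\Phi_{ij}$ then acquires the term $2\kappa g^2\sigma_i^2[K(k)\cdot S(k-r)]_k$, and a similar one with $\sigma_j^2$. The terms $\Phi_{ij}\Phi_{ji}$ which are also generated affect the potential only at order $\sigma^4$.

## 4. Coupling to external fields

Take $V^L_\mu=V^R_\mu=\operatorname{diag}(a_{i\mu})$ constant, together with the background above. This field is a pure gauge and commutes with $\Phi$. All lines are massive, so the amplitudes are analytic at zero momentum. The vector Ward identity therefore requires that the effective potential $U$ be independent of the $a_i$.

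In a graph, the field shifts the momentum of quark $i$ by $a_i$ and that of the meson $\Phi_{ij}$ by $a_i-a_j$. At order $\sigma^2a^2$ there is one single-trace structure,

$$
\sum_i\sigma_i^2a_i^2=\operatorname{tr}(V_\mu V_\mu\Phi\Phi^\dagger),
$$

and there are three products of traces. The four are independent for $N\geq3$. We follow the single trace. Its coefficient is found by giving a shift $a$ only to the flavour line which passes through the external mesons.

### 4.A The Ward identity at every loop order

Consider the $L$-loop term of order $g^{2L}N_c^{L-1}$, and put $\nu=L-2$. Its graphs contain $L-1$ quark loops, so one meson ring remains when these are shrunk to points. Every quark loop has as many $\Phi$ as $\Phi^\dagger$ legs. Both external mesons therefore lie on the same quark loop.

We expand $\sum_{ij}\int\frac{d^4r}{(2\pi)^4}\ln(r^2+m^2+\Pi_{ij})$ and add the equal contributions of $\sigma_i^2$ and $\sigma_j^2$. This gives

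$$
U\supset\frac{Ng^2}{4\pi^2}\,\kappa(-\kappa)^\nu\sum_i\sigma_i^2\,E_\nu(a_i), \tag{15}
$$

where $E_\nu(a)$ is the term of order $a^2$ in

$$
\int_k\int_rK(k+a)\cdot S(k-r)\,\Delta_\nu(r+a).
$$

Vector legs attached to the bubbles are included in $\Delta_\nu(r+a)$, because the one-loop rule is shift invariant. A shift of both momenta would remove $a$, so $E_\nu$ ought to vanish.

The graphs fall into three classes, according to the position of the two vector legs.

| Vector legs | Integrand | Divergent subgraph, besides the bubbles | Last momentum |
|---|---|---|---|
| both on the quark line $K$ | $K^{(2)}\cdot S\,\Delta_\nu$ | quark self-energy | $k$ |
| one on $K$, one on $\Delta_\nu$ | $K^{(1)}\cdot S\,\Delta_\nu^{(1)}$ | quark–vector vertex | $k$ |
| both on $\Delta_\nu$ | $K\cdot S\,\Delta_\nu^{(2)}$ | four-meson quark loop | $r$ |

There are no overlapping divergences, and *in every graph the iterated rule dictates the last momentum*. No two indices of a divergent subgraph are contracted from outside it. The normal form of [5] therefore leads to the same inner integrals, namely

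$$
\Sigma(k)=[S(k-r)\Delta_\nu(r)]_r,\qquad W(r)=[K(k)\cdot S(k-r)]_k .
$$

Shift invariance gives $[S\,\Delta_\nu^{(1)}]_r=\Sigma^{(1)}$. Hence

$$
E_\nu=[K^{(2)}\cdot\Sigma]_k+[K^{(1)}\cdot\Sigma^{(1)}]_k+[\Delta_\nu^{(2)}W]_r . \tag{16}
$$

The surface terms vanish, so we may integrate by parts. The first two terms become $[K\cdot\Sigma^{(2)}]_k$ and $-2[K\cdot\Sigma^{(2)}]_k$. We obtain

$$
E_\nu=\Big[\int_kp\Big]_r-\Big[\int_rp\Big]_k,\qquad p=K(k)\cdot S^{(2)}(k-r)\,\Delta_\nu(r). \tag{17}
$$

Both inner integrals converge. Thus $E_\nu$ is the difference between two orders of integration of one function, as in example (4).

An absolutely integrable term does not contribute to (17), by Fubini's theorem. We may therefore replace $p$ by its massless asymptotic form, restricted to $k^2+r^2>1$. Indeed, the three factors of $p$ fall with the powers $3,3,2$. Each differs from its massless form by at least one more power, and the massless singularities are locally integrable away from $k=r=0$.

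All values of $\nu$ are treated together by means of

$$
(2-x)^\nu=\partial_s^\nu\,e^{2s}(r^2)^{-s}\big|_{s=0}.
$$

We thus evaluate (17) with $\Delta_\nu$ replaced by $(r^2)^{-1-s}$.

The massless integrand of $W$ tends to $1/k^4$ at large $k$. Dimensional analysis then gives $W=-\ln r^2+\text{const}$. For $\Sigma$, one Feynman parameter gives

$$
\int_r\frac{(k-r)_\alpha}{(k-r)^2(r^2)^{1+s}}
=\frac{k_\alpha(k^2)^{-s}}{s}\int_0^1dz\,z(1-z)^{-s}
=\frac{k_\alpha(k^2)^{-s}}{s(1-s)(2-s)}. \tag{18}
$$

This converges for $\frac12<s<1$, and its second derivative in $k$ converges down to $s>-\frac12$. Applying $\frac12\partial_a^2$, we find the two last integrands outside the unit ball:

$$
\int_kp=(-a^2M_0+2M_1)(r^2)^{-s},\qquad
\int_rp=\frac{-a^2M_0+2sM_1}{(1-s)(2-s)}\,(k^2)^{-s}. \tag{19}
$$

For $0<s<1$ the double integral converges absolutely. The first term of (3) is then the same in both orders and cancels in (17). In the second term we use

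$$
u_0(-s)=\frac1{1+s},\qquad u_1(-s)=\frac2{(1+s)(2+s)} .
$$

The difference (17) becomes

$$
\frac{a^2}{s(2+s)}-\frac{2a^2}{s(1-s^2)(4-s^2)}=-a^2v(s),
$$

with

$$
v(s)=\frac1{4-s^2}+\frac{2s}{(1-s^2)(4-s^2)} . \tag{20}
$$

Every Taylor coefficient of $v$ is positive. Inserting this in (15) gives our main result.

**Result 2.** *With all the usual surface terms equal to zero, the iterated rule produces at order $g^{2L}N_c^{L-1}$ the term*

$$
U\supset\frac{Ng^2}{4\pi^2}\,(-\kappa)^{L-1}\,v_{L-2}\,\operatorname{tr}(V_\mu V_\mu\Phi\Phi^\dagger),\qquad
v_\nu=\partial_s^\nu\,e^{2s}v(s)\big|_{s=0}>0 . \tag{21}
$$

*The vector Ward identity, as an identity in $g$ and $N_c$, fails at every order $L\ge2$.*

The first values are $v_0=\frac14$, $v_1=1$, $v_2=\frac{25}8$ and $v_3=\frac{25}2$. At two loops the coefficient in (21) is $-NN_c\,g^4/(16\pi^2)^2$, and there is no other power of $N_c$ at order $g^4$.

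The integrands in the table add up to a total derivative of the first kind. The iterated rule therefore cannot be both linear and shift invariant at two loops, although both properties are required in [5].

### 4.B Arbitrary values of the surface terms

In the spirit of [1,2], one may hope that other values of the surface terms restore the identity. We now leave them all open. We even allow the last integration of a two-loop graph to have constants different from those of a one-loop graph. As in [5], a product of one-loop integrals is evaluated factor by factor.

Only surface terms of rank two can occur, since there are only two vector legs. Define the one-loop constant by $[\partial_a((a\cdot k)/(k^2+1)^2)]_k=\alpha a^2$. Up to normalization, this is the $\alpha$ of [2]. The one-loop term of order $g^2\sigma^2a^2$ is proportional to

$$
\big[\tfrac12\partial_a^2(k^2+\mu^2)^{-1}\big]_k=-\alpha a^2 .
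$$

Hence $\alpha=0$, and the inner integrals are those used above. The value assigned to the one-loop $I^{(1)}_{log}$ only defines $\zeta$.

The last integration has two surface terms $\alpha'$ and $\beta'$. For a smooth function $h(k^2)\simeq(h_0+h_1x)/k^4$ they are defined by

$$
[\partial_a((a\cdot k)h)]_k=(\alpha'h_0+\beta'h_1)\,a^2 . \tag{22}
$$

Write $\Delta=\Delta_0$, and consider two further orders in the couplings.

*Order $g^2\lambda$.* The external mesons shift the squared mass of $\Phi_{ij}$ by $2\lambda(\sigma_i^2+\sigma_j^2)$. The only graphs are meson rings with this insertion and one quark bubble, which must be integrated first. Their sum is a nonzero multiple of $[\frac12\partial_a^2(\Pi\Delta^2)]_r$. Since

$$
\tfrac12\partial_a\frac{2-x}{r^2}=\frac{(a\cdot r)(x-3)}{r^4},
$$

the Ward identity requires

$$
\beta'=3\alpha' . \tag{23}
$$

*Order $\lambda^2$.* Products of one-loop integrals do not depend on $a$, because $\alpha=0$. In the nonplanar sunset graph all flavour indices coincide, and no line is shifted. There remains the planar sunset,

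$$
\Delta(k+a)\,\Delta(r+a)\,\Delta(k-r).
$$

In this paragraph $B$ denotes the bubble with mass $m$. The terms with both vector legs on one line have a forced order and give $2[\Delta^{(2)}B]$. The term with one leg on each line has no subdivergence, so its last momentum can be chosen.

- If $k$ or $r$ is last, this term is $[\partial_a\Delta\,\partial_aB]$. The total is $[\partial_a(B\,\partial_a\Delta)]=(2\beta'-4\alpha')a^2$.
- If $k-r$ is last, it is $-[\Delta\,\partial_a^2B]$. This adds $-[\partial_a(\Delta\,\partial_aB)]=2\alpha'a^2$ to the total.

The Ward identity thus requires

$$
\beta'=2\alpha'\qquad\text{or}\qquad\beta'=\alpha' . \tag{24}
$$

Together with (23), either possibility gives $\alpha'=\beta'=0$, and then (17) holds. At $s=0$ the two expressions in (19) differ by $-\frac12\partial_a((a\cdot k)/k^4)$, which is a surface term. The values assigned to the basic integrals (1) therefore cancel, and $E_0=-a^2/4$ as before.

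**Result 3.** *If divergent subgraphs are integrated first, no values of the usual surface terms and basic divergent integrals satisfy the vector Ward identity of the LSM through two loops.*

## 5. Restoring the symmetry

### 5.A Ambiguities and Ward identities to all orders

Let $G$ be a 1PI graph without vector legs; a closed loop without vertices is allowed. The *family* of $G$ consists of all graphs obtained by attaching vector legs to its lines. They share the loop momenta of $G$. For an $L$-loop integrand $f$, let $Tf$ be the term of degree $-4L$ in its expansion at large loop momenta. It is a polynomial in the masses and external momenta.

We take minimal subtraction in dimensional regularization as the reference. We call a prescription *uniform* if the counterterm of each graph in the family of $G$ is the minimal one plus $c_G(Tf)$. Here $c_G$ is any Lorentz-covariant linear functional which depends only on $G$. The numbers $c_G$ are the finite ambiguities of the prescription, and their values on total derivatives are its surface terms. The routing of each graph is arbitrary.

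**Result 4.** *In a uniform prescription for the model (10), (11), the chiral Ward identities hold to all orders if and only if certain sums of surface terms of the first kind vanish, finitely many at each order. In particular they hold if all surface terms of the first kind vanish. All remaining ambiguities, including those of the second kind, are then absorbed into the coefficients of (10), (11) and into invariant contact terms of the external fields.*

To see this, sum the terms $c_G(Tf)$ over all graphs, with their symmetry factors. They form a local Lagrangian $\mathcal L_c$ of dimension at most four. The prescription is equivalent to minimal subtraction applied to $\mathcal L_\Phi+\mathcal L_q+\mathcal L_c$ [13].

Minimal subtraction preserves the Ward identities of an invariant Lagrangian without $\gamma_5$ [10]. The identities therefore hold if the gauge variation $\delta\mathcal L_c$ vanishes. If it does not vanish, its term of lowest order is the variation of the effective action at that order. It remains to compute $\delta\mathcal L_c$.

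The sum over a family is obtained by replacing each line of $G$ by the propagator $\mathcal G$ in the external field. Under a transformation with parameter $\theta$,

$$
\delta\mathcal G(y,z)=i\theta(y)\,\mathcal G(y,z)-i\,\mathcal G(y,z)\,\theta(z).
$$

In momentum space this is an identity between integrands, which uses only the cancellation of numerators against denominators.

Each term in the variation thus has $\theta$ at one end of a line or on an external leg. The vertices of $G$ are invariant and contain no derivatives. The terms with $\theta$ at a given vertex therefore add up to zero when they are routed in the same way. Their actual routings differ by constant shifts of the loop momenta. For the loop without vertices, cyclic permutation is also such a shift.

The variation of the integrand is consequently a sum of differences $f(k+p)-f(k)$. By Taylor's formula, the operation $T$ turns each difference into a finite sum of terms $(p\cdot\partial)^jf'$, with $j\ge1$ and $f'$ homogeneous. Applying $c_G$ shows that $\delta\mathcal L_c$ is a sum of surface terms of the first kind. At each order it has finitely many coefficients.

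When these coefficients vanish, $\mathcal L_c$ is an invariant polynomial of dimension at most four. It is then a combination of the terms in (10) and (11), squared field strengths and a constant. This proves Result 4.

The three classes of section 4.A belong to one family. At two loops, by (9) and (17), the iterated rule uses one function $w$ for the first two classes and another for the third. It is not uniform, and this is the origin of (21).

### 5.B The missing finite term

The iterated rule can be corrected graph by graph. Consider a logarithmically divergent $L$-loop graph with a line, of momentum $k$, which lies in no divergent proper subgraph. In $d=4-2\epsilon$ dimensions use the measure $\Gamma(1-\epsilon)\,d^dk/\pi^{d/2}$.

Let $F_\epsilon(k)$ be the integrand left after the other integrations, with the subdivergences minimally subtracted. It has a limit $F_0$. When masses and external momenta are set to zero it takes the form

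$$
\sum_n\sum_{j=0}^{L-1}b_{nj}(\epsilon)\,M_n(k)\,(k^2)^{-j\epsilon}\ \xrightarrow[\ \epsilon\to0\ ]{}\ \sum_{n,l}p_{nl}\,M_n(k)\,x^l . \tag{25}
$$

**Result 5.** *The minimally subtracted value of the graph is $[F_0]_k+C$, where*

$$
C=\sum_n\langle M_n\rangle\ \mathrm{FP}\ u_n(\epsilon)\left\{\sum_j\frac{b_{nj}(\epsilon)}{(j+1)\epsilon}-\sum_l\frac{l!\,p_{nl}}{\epsilon^{l+1}}\right\} \tag{26}
$$

*and FP denotes the coefficient of $\epsilon^0$.*

We use the large-momentum expansion [14]. Its terms are labelled by the subgraphs which contain the chosen line. A subgraph with degree of divergence $\omega$ contributes $O(|k|^{\omega-4})$, up to logarithms and powers $|k|^{O(\epsilon)}$. By hypothesis, all proper subgraphs of this type have $\omega<0$.

Therefore $F_\epsilon$, minus the expression (25) restricted to $k^2>1$, is integrable uniformly for small $\epsilon$. This remainder contributes equally to both prescriptions. For the part subtracted we have, in $d$ dimensions,

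$$
\int_{k^2>1}M_n(k)(k^2)^{-s}=\frac{\langle M_n\rangle u_n(\epsilon)}{\epsilon+s}.
$$

Setting $s=j\epsilon$ gives the first term of (26). Expanding instead in $s$ and then taking FP gives $\langle M_n\rangle(1-u_n(-s))/s$. By (3), this is the IR value of the same integrand, which accounts for the second term of (26).

At two loops the hypothesis is no restriction for a logarithmically divergent graph with three chains of propagators. The chains fall with positive powers adding up to 8. At most one power can reach 4, so at most one subgraph diverges. Writing (25) as

$$
\frac1\epsilon\sum_nM_n\left\{z_n(\epsilon)(k^2)^{-\epsilon}-z_n(0)\right\},
$$

we obtain

$$
C=\frac12\sum_n\langle M_n\rangle\,\big\{u_n(\epsilon)\,z_n(-\epsilon)\big\}_{\epsilon^2}, \tag{27}
$$

where the subscript selects the coefficient of $\epsilon^2$.

This provides an independent check of section 4.A. Write the massless bubble as $b\,(k^2)^{-\epsilon}/\epsilon$, with $b=1+O(\epsilon)$. Before subtraction,

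$$
\Sigma=\frac{b}{2\epsilon}\,k\,(k^2)^{-\epsilon},\qquad W=\frac{(1-\epsilon)b}{\epsilon}\,(r^2)^{-\epsilon}.
$$

The three terms of (16) at $\nu=0$ then add up to

$$
z_0=-\left(\tfrac32-\epsilon\right)a^2b,\qquad z_1=(6-\epsilon)b .
$$

Since

$$
-\frac32-\epsilon+\frac{6+\epsilon}{4-2\epsilon}=\frac{\epsilon^2}2+O(\epsilon^3),
$$

equation (27) gives $C=a^2/4$. This cancels $E_0=-a^2/4$, as gauge invariance of minimal subtraction demands.

## 6. Conclusions

Beyond one loop, the hidden ambiguities of the LSM include surface terms associated with linear changes of the loop momenta. The standard multi-loop rules of IR fix them through the order of integration, and this order differs between graphs related by a Ward identity. The resulting violation is given by (21) at every loop order. It cannot be removed by adjusting the usual surface terms. With a uniform prescription, the alternative found in [2] is recovered to all orders: ambiguities are either fixed by the symmetry or absorbed by renormalization.

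The one-loop results of [2] are unaffected. So are two-loop $\beta$-functions such as those of [5], because the effect is finite at that order.

Some limits should be stated. Like [2], we have not treated the phase of the quark determinant. We make no claim about a violation in spinor QED, for which the argument of [4] was written. Result 1 concerns integrals without subdivergences. The explicit correction (26) requires a line outside all divergent proper subgraphs, whereas Result 4 holds for arbitrary graphs.

## Appendix

We derive Result 1. After multiplication by $\Gamma(2L+n-1)$, the surface term (6) is

$$
J_A[\partial P/\partial k_{i\mu}]-2\sum_jA_{ij}J_A[k_{j\mu}P].
$$

If it vanishes, then

$$
J_A[k_{j\mu}P]=\frac12\sum_i(A^{-1})_{ji}\,J_A[\partial P/\partial k_{i\mu}] . \tag{28}
$$

This recursion reduces every numerator with uncontracted indices to $J_A[1]$. Each scalar product $k_i\cdot k_j$ in the numerator is produced by a derivative with respect to $A_{ij}$. Hence $J_A[1]$ determines all the integrals.

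Let $\langle P\rangle_A$ be the Gaussian average with weight $e^{-Q}$, and replace $Q+1$ by $Q+\zeta^2$. The derivative in $\zeta^2$ is a convergent integral:

$$
-\zeta^2\frac{\partial J_A[P]}{\partial\zeta^2}=(\det A)^{-2}\langle P\rangle_A . \tag{29}
$$

It follows that

$$
J_{tA}[1]=t^{-2L}\left\{J_A[1]+(\det A)^{-2}\ln t\right\},
$$

so that $w(tA)=w(A)$.

Now put $A(\tau)=e^{\tau X^T}Ae^{\tau X}$. Its determinant is constant, because $\operatorname{tr}X=0$. Carrying out the derivative in (7) gives

$$
\Theta_X(A)=(\det A)^{-2}\,\frac{d}{d\tau}\,w(A(\tau))\Big|_{\tau=0}. \tag{30}
$$

The group $SL(L,\mathbb R)$ is connected and acts transitively on the positive definite matrices of given determinant. All $\Theta_X$ therefore vanish exactly when $w$ is constant.

Minimal subtraction in dimensional regularization has this property. If $w$ differs from that of minimal subtraction by a constant, then by (28) each $J_A[P]$ differs by the same constant times (29). This is a change of $\zeta$.

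The conclusion extends to any logarithmically divergent Feynman integral without subdivergences. Subtract from it the integral with zero external momenta and unit masses in the denominators. The difference converges, and Feynman parameters express the subtracted term as a convergent superposition of integrals (5).

Finally, consider the iterated rule with $k_L$ last. In (6), a derivative in an inner momentum integrates to zero. A derivative in $k_L$ gives a usual surface term. All terms (6) therefore vanish.

Let $A'$ be the matrix $A$ without its last row and column, and let $t=\det A/\det A'=1/(A^{-1})_{LL}$. The inner integrations converge and give

$$
J_A[1]=(\det A')^{-2}\left[\frac1{(tk_L^2+1)^2}\right]_{k_L}=(\det A)^{-2}\ln t .
$$

This is (9). For $L=2$, $A=1$ and $X=\operatorname{diag}(1,-1)$, equation (30) gives $\Theta_X=-2$. Since $\Theta_X=-48\int f$ for the function (4), we recover the value $1/24$ of section 2.
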